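# A short proof of spectral continuity for β-almost periodic Jacobi operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Yang and Zhang proved that the spectral measure of a β-almost periodic, possibly singular, Jacobi operator has spectral dimension at least $1-C/\beta$. We give a three-step proof under a weaker hypothesis. It compares the Riesz energy of the spectral measure with that of a periodic approximant, and uses neither transfer matrices nor subordinacy theory. We then give short proofs of both directions of their arithmetic criterion for quasiperiodic operators.

## 1. The theorem

Let $v_n\in\mathbb R$ and $w_n\in\mathbb C$ be bounded sequences, and put $R=\|v\|_\infty+2\|w\|_\infty$. On $\ell^2(\mathbb Z)$, with standard basis $(e_n)$, consider
$$(Hu)_n=w_nu_{n+1}+\overline{w}_{n-1}u_{n-1}+v_nu_n .$$
The *spectral measure* $\mu$ of $H$ is the sum of the spectral measures of $e_0$ and $e_1$. Its Borel transform is $M(z)=\int (x-z)^{-1}d\mu(x)$.

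For $0<\gamma<1$, the measure $\mu$ is *$\gamma$-spectral continuous* if
$$\liminf_{\varepsilon\downarrow0}\varepsilon^{1-\gamma}|M(E+i\varepsilon)|<\infty\qquad\text{for $\mu$-a.e. }E.$$
The *spectral dimension* $\dim_{\rm spe}\mu$ is the supremum of such $\gamma$.

**Theorem 1.** *Let $\beta,\delta,\Lambda>0$. Suppose that for infinitely many positive integers $q$,*
$$|v_{n\pm q}-v_n|\le e^{-\beta q},\quad |w_{n\pm q}-w_n|\le e^{-\beta q}\qquad\text{for } |n|\le e^{\delta\beta q},\tag{A}$$
$$|w_0w_1\cdots w_{q-1}|\ge e^{-\Lambda q}.\tag{B}$$
*Put $C=\frac52\max(1,\delta^{-1})(\Lambda+\log 2R)$. If $0<\gamma<1-C/\beta$, then for $\mu$-a.e. $E$*
$$\liminf_{\varepsilon\downarrow0}\ \varepsilon^{1-\gamma}\int\frac{d\mu(x)}{|x-E-i\varepsilon|}=0.\tag{1}$$
*In particular, $\mu$ is $\gamma$-spectral continuous, and $\dim_{\rm spe}\mu\ge1-C/\beta$.*

### Previous results

The bound $1-C/\beta$ is due to Jitomirskaya and Zhang [JZ] for $w_n\equiv1$. For Jacobi operators it is the main theorem of Han, Yang and Zhang [HYZ, Theorem 2.1]. See [BJK] for a recent application.

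These are the only proofs I know, and they follow the same plan. They show that for $\mu$-a.e. energy the transfer matrix over an almost period is quantitatively elliptic.

- Hyperbolic energies are excluded by a Gordon argument over exponentially many periods and an extended Schnol theorem.
- Nearly parabolic energies are excluded by estimates on level sets of polynomials and by power-law subordinacy theory.
- Long matrix products are then bounded, and subordinacy theory is applied again.

In the singular case, [HYZ] must also control a conjugacy to ${\rm SL}(2,\mathbb R)$ at every stage.

### What is new

The proof in Section 2 needs none of these steps. It uses the Floquet transform, Duhamel's formula and Fatou's lemma. The possible smallness of $w_n$ enters once, in a division by the product in (B).

The statement is also stronger than [HYZ, Theorem 2.1]. There, (B) is assumed for every block $w_m\cdots w_{m+q-1}$ with $|m|\le e^{\delta\beta q}$, whereas we use one block. Our constant is smaller as well (see the remark in Section 2).

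Sections 3 and 4 are not needed for Theorem 1. They prove the quasiperiodic results [HYZ, Corollary 2.2, Theorems 2.3 and 2.4]. The lower bound there is obtained without any non-degeneracy assumption on the zeros of the off-diagonal sampling function.

The individual tools are known. Comparison with periodic dynamics was used for transport by Last [La] and Haeming [Ha], and for dispersion in [BDFY]. Step 1 is a variant of the usual lower bound on band widths (see [BDFY, Appendix A]), and was suggested by the "magic formula" of [DKS]. The Fourier formula for Riesz energies is classical. For related links between return probabilities, correlation dimension and packing dimension, see [SB, BGT].

## 2. Proof of Theorem 1

Put $\kappa=\Lambda+\log 2R$. This is positive, because (B) forces $R\ge2e^{-\Lambda}$. Fix $s$ with $\gamma+C/\beta<s<1$.

Let $q\ge3$ satisfy (A) and (B), and put
$$\eta=e^{-\min(1,\delta)\beta q}.$$
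Let $J$ be the $q$-periodic Jacobi operator whose coefficients equal $v_n,w_n$ for $0\le n<q$. Let $\nu$ be its spectral measure. We write $\hat\rho(t)=\int e^{-itx}d\rho(x)$. Constants implied by $\lesssim$ depend only on $R$ and $s$.

### Step 1. The energy of the periodic measure

We claim that
$$\iint\frac{d\nu(x)\,d\nu(y)}{|x-y|^s}\lesssim e^{\kappa q}.\tag{2}$$

Let $J(k)$ be the $q\times q$ Hermitian matrix of $J$ acting on sequences with $u_{n+q}=e^{ik}u_n$. Its norm is at most $R$. The Floquet transform
$$u\mapsto\Big(\sum_m e^{-imk}u_{n+mq}\Big)_{0\le n<q}$$
is unitary onto $L^2(\frac{dk}{2\pi};\mathbb C^q)$. It turns $J$ into multiplication by $J(k)$, and $e_0,e_1$ into constant unit vectors. Hence $\nu=\int_0^{2\pi}\nu_k\frac{dk}{2\pi}$, where $\nu_k$ has mass $2$ and is carried by the eigenvalues of $J(k)$.

Write $w_0\cdots w_{q-1}=We^{i\phi}$ with $W>0$. In the expansion of $\det(z-J(k))$, only the two cyclic shifts give terms that depend on $k$. Thus
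$$\det(z-J(k))=P(z)-2W\cos(k+\phi),\tag{3}$$
where the polynomial $P$ does not depend on $k$.

Let $x$ be an eigenvalue of $J(k)$ and $y$ an eigenvalue of $J(k')$. The determinant of $y-J(k)$ is $y-x$ times $q-1$ factors of modulus at most $2R$. So (3) gives
$$2W\,|\cos(k'+\phi)-\cos(k+\phi)|=|\det(y-J(k))|\le(2R)^{q-1}|x-y|.$$
By (B),
$$|\cos(k'+\phi)-\cos(k+\phi)|\lesssim e^{\kappa q}|x-y|.\tag{4}$$
The left side of (2) is therefore
$$\lesssim e^{s\kappa q}\int_0^{2\pi}\!\!\int_0^{2\pi}\frac{dk\,dk'}{|\cos k'-\cos k|^{s}}.$$
This integral is finite, because $s<1$ and $\cos k'-\cos k=2\sin\frac{k+k'}2\sin\frac{k-k'}2$. This proves (2).

### Step 2. The two Fourier transforms are close

We claim that
$$|\hat\mu(t)-\hat\nu(t)|\lesssim\eta\,(1+t^2),\qquad t\in\mathbb R.\tag{5}$$

For every $n$, the $n$-th coefficients of $H$ and $J$ differ by $\lesssim\eta|n|$. Indeed, if $|n|\le e^{\delta\beta q}$, move $n$ into $[0,q)$ by at most $|n|$ steps of length $q$, and use (A) at each step. For larger $|n|$ we have $\eta|n|\ge1$, and the trivial bound $2R$ suffices. If $X$ denotes multiplication by $1+|n|$, it follows that
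$$\|(H-J)\psi\|\lesssim\eta\|X\psi\|.$$

Let $t\ge0$ and $X_N=\min(X,N)$. Since $\|[X_N,J]\|\le R$, Duhamel's formula gives $\|[X_N,e^{-itJ}]\|\le Rt$. Letting $N\to\infty$, we get $\|Xe^{-itJ}e_j\|\le2+Rt$ for $j=0,1$. By Duhamel's formula again,
$$\|(e^{-itH}-e^{-itJ})e_j\|\le\int_0^t\|(H-J)e^{-irJ}e_j\|\,dr\lesssim\eta\,(1+t^2).$$
Taking inner products with $e_j$ and summing gives (5) for $t\ge0$. Negative $t$ follows by conjugation.

### Step 3. Transfer of the energy bound

For a finite positive measure $\rho$ and $0<\varepsilon\le1$, put
$$I_\varepsilon(\rho)=\iint\frac{d\rho(x)\,d\rho(y)}{|x-y-i\varepsilon|^{s}}.$$
By Fubini's theorem and the Gamma integral,
$$\int_0^\infty t^{s-1}e^{-\varepsilon t}|\hat\rho(t)|^2dt=\Gamma(s)\iint{\rm Re}\big[(\varepsilon+i(x-y))^{-s}\big]\,d\rho(x)\,d\rho(y).$$
The number in brackets has argument in $[-\frac{\pi s}2,\frac{\pi s}2]$. So the right side lies between $\Gamma(s)\cos(\frac{\pi s}2)I_\varepsilon(\rho)$ and $\Gamma(s)I_\varepsilon(\rho)$.

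Apply this to $\mu$ and $\nu$, and use $|\hat\mu|^2\le2|\hat\nu|^2+2|\hat\mu-\hat\nu|^2$. By (5) and (2),
$$I_\varepsilon(\mu)\lesssim I_\varepsilon(\nu)+\eta^2\int_0^\infty t^{s-1}e^{-\varepsilon t}(1+t^4)\,dt\lesssim e^{\kappa q}+\eta^2\varepsilon^{-5}.$$

Choose $\varepsilon=\eta^{2/5}$. Then $I_\varepsilon(\mu)\lesssim e^{\kappa q}=\varepsilon^{-C/\beta}$. Since $|x-E-i\varepsilon|\ge\varepsilon$,
$$\int\Big(\varepsilon^{1-\gamma}\int\frac{d\mu(x)}{|x-E-i\varepsilon|}\Big)d\mu(E)\le\varepsilon^{s-\gamma}I_\varepsilon(\mu)\lesssim\varepsilon^{s-\gamma-C/\beta}.$$
As $q\to\infty$, both $\varepsilon$ and the right side tend to $0$. Fatou's lemma gives (1). ∎

**Remark (the constant).** The explicit constant in [HYZ, Section 5] is $300(1+1/\delta)\Lambda$. There $\Lambda$ is first enlarged so that the matrices
$$D_n(E)=\begin{pmatrix}E-v_n&-\overline w_{n-1}\\ w_n&0\end{pmatrix}$$
have norm at most $e^\Lambda$ on the spectrum. Under that convention our constant is smaller.

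To see this, shift the energy so that $0\in\sigma(H)$. Then $R\le3e^\Lambda$. Pick $n$ with $|w_n|\ge e^{-\Lambda}$, and $E\in\sigma(H)$ with $|E-v_n|=\|H-v_n\|\ge|w_n|$. The first column of $D_n(E)$ shows that $e^{4\Lambda}\ge2$. Hence $\kappa\le2\Lambda+\log6\le13\Lambda$, and $C\le33\max(1,\delta^{-1})\Lambda$.

## 3. Quasiperiodic operators

Let $\alpha$ be irrational, with continued fraction denominators $q_j$, and put $\beta(\alpha)=\limsup_j q_j^{-1}\log q_{j+1}$. Let
$$v_n=v(\theta+n\alpha),\qquad w_n=c(\theta+n\alpha),$$
where $v$ and $c$ are Lipschitz on $\mathbb R/\mathbb Z$, $v$ is real, and $\log|c|\in L^1$. Write $D^{(n)}(\theta,z)=D_{n-1}(z)\cdots D_0(z)$. The Lyapunov exponent is
$$L(E)=\inf_n\frac1n\int\log\|D^{(n)}(\theta,E)\|\,d\theta-\int\log|c|\ \ge0.$$
Let $\Theta=\Theta(\alpha,c)$ be the set of $\theta$ such that
$$\liminf_{j\to\infty}\frac1{q_j}\sum_{0\le n<q_j}\log|c(\theta+n\alpha)|\ge\int\log|c|.$$
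It has full measure by Birkhoff's theorem.

**Theorem 2.** *Let $0<\gamma<1$.*

**(a)** *If $0<\beta(\alpha)\le\infty$ and $\theta\in\Theta$, then (1) holds for $\mu$-a.e. $E$ such that*
$$\gamma<1-\frac{5L(E)}{2\beta(\alpha)}.$$

**(b)** *Let $v,c$ be real-analytic and $\beta(\alpha)<\infty$. There is $b=b(v,c)>0$ such that, for every $\theta$,*
$$\lim_{\varepsilon\downarrow0}\varepsilon^{1-\gamma}\,{\rm Im}\,M(E+i\varepsilon)=\infty$$
*for $\mu$-a.e. $E$ such that $L(E)>0$ and $\gamma>\beta(\alpha)/(\beta(\alpha)+bL(E))$.*

Both conclusions pass to the restriction $\mu_S$ of $\mu$ to a Borel set $S$. For (a) this is clear from (1). For (b), the differentiation theorem for measures shows that, for $\mu$-a.e. $E\in S$, we have $\mu_S(I)\ge\frac12\mu(I)$ for all small intervals $I$ centred at $E$. The Poisson kernel is a positive superposition of indicators of such centred intervals, so ${\rm Im}\,M_{\mu_S}(E+i\varepsilon)\ge\frac12{\rm Im}\,M(E+i\varepsilon)-O(\varepsilon)$.

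Theorem 2 has the following consequences.

- Let $v,c$ be analytic, let $\theta\in\Theta$, and suppose that $\Sigma_+=\{L>0\}$ has positive $\mu$-measure. Then some set $\{L\ge a\}$ with $a>0$ has positive measure. Hence **$\dim_{\rm spe}\mu_{\Sigma_+}=1$ if and only if $\beta(\alpha)=\infty$**. This is [HYZ, Theorem 2.3]. Part (b) contains their Theorem 2.4.
- Part (a) gives [HYZ, Corollary 2.2] for every Lipschitz $c$ with $\log|c|\in L^1$. (Note that (1) fails at an atom.) The authors ask after that corollary whether their assumption on $c$ can be weakened.
- If $L=0$ on the spectrum and $\beta(\alpha)>0$, then $\dim_{\rm spe}\mu=1$ for $\theta\in\Theta$. This is the statement needed in [HYZ] for the critical extended Harper's model.

For the almost Mathieu operator near its arithmetic transition, sharper upper bounds than (b) are proved in [JLT].

**Remark (explicit phases).** Suppose that $c$ has finitely many zeros $\theta_l$, each of finite order. Then $\Theta$ contains every $\theta$ with $\inf_{l,\,n\ge0}(1+n)^2\,{\rm dist}(\theta+n\alpha,\theta_l)>0$, which covers the phases used in [HYZ].

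Indeed, for a denominator $q$, the points $\theta+n\alpha$ with $0\le n<q$ are $\frac1{2q}$-separated. So the $i$-th nearest to $\theta_l$ is at distance at least $\frac{i-1}{4q}$ from it. The points within a small distance $r$ of a zero therefore contribute at least $-O(\log q)-O(qr\log\frac1r)$ to the sum defining $\Theta$. Apply equidistribution to the other points, and let $r\to0$.

### A uniform upper bound

Multiplying $H$ by a positive constant, we assume from now on that $\int\log|c|=0$. Implied constants may now depend on all fixed data, but not on $q$ or $\varepsilon$. The next lemma is standard (cf. [Fu]).

**Lemma 3.** *Given $E_0\in\mathbb R$ and $\tau>0$, there is a complex disc centred at $E_0$ such that for all large $n$, all $\theta$, and all $z$ in the disc,*
$$\|D^{(n)}(\theta,z)\|\le e^{n(L(E_0)+\tau)},\qquad\prod_{0\le j<n}|c(\theta+j\alpha)|\le e^{n\tau}.$$

*Proof.* Choose $N$ and $\sigma>0$ so that the continuous function $f=\log(\|D^{(N)}(\cdot,E_0)\|+\sigma)$ has integral less than $N(L(E_0)+\tau)$. For $z$ near $E_0$ we have $\|D^{(N)}(\cdot,z)\|\le e^f$. Hence
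$$\log\|D^{(n)}(\theta,z)\|\le\sum_{0\le j<\lfloor n/N\rfloor}f(\theta+jN\alpha)+O(1).$$
Averages of a continuous function along an irrational rotation converge uniformly to its integral. This gives the first bound. The same argument applies to $c$. ∎

### Proof of Theorem 2(a)

Fix $E_0$ satisfying the inequality in (a). It suffices to prove (1) for $\mu$-a.e. $E$ near $E_0$, since countably many such neighbourhoods cover all such $E_0$.

Choose $0<\beta<\beta(\alpha)$ and $\tau>0$ so that, with
$$\kappa=L(E_0)+2\tau,\qquad C=\tfrac52\kappa,$$
we have $\gamma<1-C/\beta$. Since $v,c$ are Lipschitz and ${\rm dist}(q_j\alpha,\mathbb Z)\le1/q_{j+1}$, condition (A) holds with $\delta=1$ for infinitely many denominators $q$. Since $\theta\in\Theta$, condition (B) holds with $\Lambda=\tau$ for all large denominators. We run Section 2 near $E_0$ with these values of $\kappa$ and $C$.

Let $p_{i,j}(z)$ be the characteristic polynomial of the restriction of $H$ to $[i,j]$. By the three-term recurrence, it is the upper left entry of $D_j(z)\cdots D_i(z)$. The polynomial in (3) is
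$$P=p_{0,q-1}-|w_{q-1}|^2p_{1,q-2}.$$
Lemma 3 and Cauchy's estimate give $|P'|\lesssim e^{q(L(E_0)+\tau)}$ on an open interval $V\ni E_0$ independent of $q$. By (3), the left side of (4) equals $|P(y)-P(x)|/(2W)$. So (4) holds with the new $\kappa$ whenever $x,y\in V$.

Take a smooth function $0\le\chi\le1$, compactly supported in $V$ and equal to $1$ near $E_0$. Step 1 now gives (2) for $\chi\nu$. The bound (5) passes to $\chi\mu$ and $\chi\nu$, because multiplication by $\chi$ convolves the Fourier transform with a fixed Schwartz function. Step 3 then gives (1) for the measure $\chi\mu$. Finally, for $E$ near $E_0$, the measure $(1-\chi)\mu$ contributes only $O(1)$ to the integral in (1). ∎

## 4. Proof of Theorem 2(b)

As in [JL, JZ, HYZ], we find large transfer matrices by approximating with trigonometric polynomials. We then replace subordinacy theory by a test function: a generalized eigenfunction, cut off in small steps at places where it is small.

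**Lemma 4.** *Let $v,c$ be analytic. There is $b=b(v,c)>0$ with the following property. Suppose that $|E|\le R$, $L=L(E)>0$, and $q$ is a sufficiently large denominator of $\alpha$. If a sequence $u$ solves $Hu=Eu$, then every interval $I$ of $2q$ integers contains two sites $m-1,m$ with*
$$|u_{m-1}|^2+|u_m|^2\le T^{-2}\sum_{n\in I}|u_n|^2,\qquad T=qe^{bLq}.$$

*Proof.* The function $D^{(n)}(\cdot,E)$ extends analytically to a fixed strip, where its norm is at most $e^{O(n)}$, uniformly for $|E|\le R$. Truncating its Fourier series gives a matrix trigonometric polynomial $\Pi$ of degree at most $dn$ with $\|D^{(n)}-\Pi\|_\infty\le1$. Here $d=d(v,c)\ge1$.

By the definition of $L$, we have $\|\Pi\|_\infty\ge e^{nL}-1$. Bernstein's inequality $\|\Pi'\|_\infty\le2\pi dn\|\Pi\|_\infty$ shows that $\|\Pi\|$ is at least half its maximum on an arc of length $1/(2\pi dn)$. On this arc $\|D^{(n)}\|\ge\frac13e^{nL}$, provided $n$ is large.

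Take $n=2h$ with $h=\lfloor q/(40d)\rfloor$. The arc is then longer than $3/q$. Since $|\alpha-p/q|<q^{-2}$ for some $p$ coprime to $q$, the arc contains one of any $q$ consecutive points of an orbit. Write $I=[r,r+2q)$, and choose $j\in[r+1,r+q]$ with $\theta+j\alpha$ in the arc. Put
$$m=j+h,\qquad F=D_{m+h-1}\cdots D_m,\qquad G=D_{m-1}\cdots D_{m-h}.$$
Then $\|FG\|\ge\frac13e^{2hL}$.

Let $U_n=(u_n,u_{n-1})^{\mathsf T}$, and let $Y^\#$ denote the adjugate of a $2\times2$ matrix $Y$. Taking adjugates preserves norms and reverses products. The equation $Hu=Eu$ gives
$$D_nU_n=w_nU_{n+1},\qquad D_n^\#U_{n+1}=\overline w_{n-1}U_n.$$
By Lemma 3 with $\tau=L/4$,
$$\|F\|,\|G\|\le e^{5hL/4},\qquad|FU_m|\le e^{hL/4}|U_{m+h}|,\qquad|G^\#U_m|\le e^{hL/4}|U_{m-h}|.$$

Choose a rank-one matrix $Z$ of norm $1$ with ${\rm tr}(FGZ)=\|FG\|$. Apply the identity $({\rm tr}\,Y)\,{\rm Id}=Y+Y^\#$, with $Y=GZF$, to the vector $U_m$. This gives
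$$\|FG\|\,|U_m|\le\|G\|\,|FU_m|+\|F\|\,|G^\#U_m|.$$
Therefore
$$|U_m|\le3e^{-hL/2}\big(|U_{m+h}|+|U_{m-h}|\big).$$
All the sites involved lie in $I$. The lemma follows with $b=1/(100d)$. ∎

**Generalized eigenfunctions.** We use the following standard form of Schnol's theorem. For $\mu$-a.e. $E$ there is a solution of $Hu=Eu$ with
$$|u_0|^2+|u_1|^2=1,\qquad\sum_{|n|\le\ell}|u_n|^2=O(\ell^{1+\tau})\quad\text{for every }\tau>0.\tag{6}$$

To prove it, let $j\in\{0,1\}$ and note that $|(f(H)e_j)_n|\le\|f\|_{L^2(\mu)}$. Hence $(f(H)e_j)_n=\int fu^j_n\,d\mu$ for functions $u^j_n$ with $\|u^j_n\|_{L^2(\mu)}\le1$. For $\mu$-a.e. $E$ it follows that $Hu^j=Eu^j$, that $u^0_0+u^1_1=1$, and that $\sum_n(1+|n|)^{-1-\tau}|u^j_n|^2<\infty$ for all $\tau>0$. Choose $j$ with $u^j_j\ne0$ and normalize.

**The test function.** Fix such an $E$ and $u$, with $L=L(E)>0$ and $\gamma$ as in (b). Choose $\beta>\beta(\alpha)$ and $\tau>0$ so that $g=\beta/(\beta+bL)$ satisfies $g(1+\tau)<\gamma$.

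For small $\varepsilon$, let $q=q_j$ be the denominator with $q_j\le\varepsilon^{-g}<q_{j+1}$. Since $q_{j+1}\le e^{\beta q}$, we have $T=qe^{bLq}\ge q\varepsilon^{g-1}$. Put $N=\lceil\varepsilon^{-g}/q\rceil$. Then
$$NT\ge\varepsilon^{-1},\qquad Nq\le2\varepsilon^{-g}.$$

Divide each of $[1-2Nq,0]$ and $[1,2Nq]$ into $N$ intervals of $2q$ integers. In each interval choose a bond $(m-1,m)$ by Lemma 4. Let $\zeta:\mathbb Z\to[0,1]$ equal $1$ at $0$ and $1$. Moving away from the origin, let it drop by $1/N$ across each chosen bond and stay constant otherwise. Then $\zeta$ is supported in $[-2Nq,2Nq]$, and
$$\big((H-E)\zeta u\big)_n=w_n(\zeta_{n+1}-\zeta_n)u_{n+1}+\overline w_{n-1}(\zeta_{n-1}-\zeta_n)u_{n-1}.$$
By Lemma 4 and (6), the vector $\psi=(H-E+i\varepsilon)\zeta u$ satisfies
$$\|\psi\|^2\lesssim\big((NT)^{-2}+\varepsilon^2\big)\sum_{|n|\le2Nq}|u_n|^2\lesssim\varepsilon^{2-g(1+\tau)}.$$

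For $n=0,1$ we have $|u_n|=|\langle(H-E-i\varepsilon)^{-1}e_n,\psi\rangle|$. Also
$$\sum_{n=0,1}\|(H-E-i\varepsilon)^{-1}e_n\|^2=\varepsilon^{-1}\,{\rm Im}\,M(E+i\varepsilon).$$
The Cauchy–Schwarz inequality now gives
$$1=|u_0|^2+|u_1|^2\lesssim\varepsilon^{1-g(1+\tau)}\,{\rm Im}\,M(E+i\varepsilon)$$
for all small $\varepsilon$. Since $g(1+\tau)<\gamma$, this proves (b). ∎
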